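\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Cond}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Tagged particle limits without block estimates]
{Diffusion limits of a tagged particle in zero range processes with
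Sinai-type random environment, without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudiani, Landim and Sethuraman showed that a tagged particle in a one
dimensional zero range process, in a regularized Sinai-type environment,
converges to a diffusion whose coefficients depend on the hydrodynamic
density. They also showed that these diffusions have a Brox-type limit when
the regularization is removed. We give a short proof of both results.

In the first step, the block estimates, spectral gap bounds and equivalence
of ensembles are replaced by one explicit identity. It expresses the jump
rate of the tagged particle, minus its homogenized value, as a sum of
currents plus an error controlled by the empirical density. Neither
attractiveness nor regularity of the initial profile is needed. In the second
step, a change of variable reduces the problem to equations with bounded
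coefficients, and gives convergence for almost every environment.
\end{abstract}

\maketitle

\section{Introduction}

A tagged particle in a zero range process jumps at a rate determined by the
occupation of its current site. Finding its scaling limit out of equilibrium
therefore means homogenizing a function of a single, moving site, with no
spatial average available. For translation-invariant systems in one dimension
this was done by Jara, Landim and Sethuraman \cite{JLS}, \cite{JLS1}. Hudiani,
Landim and Sethuraman \cite{HLS} treated systems in a Sinai-type environment,
and obtained a singular diffusion in the limit.

These works pass through a local $1$-block estimate, a local $2$-block
estimate and a global replacement lemma. The same scheme is followed in the
recent study of additive functionals by Seo and Tsunoda \cite{ST}. The purpose
of this article is to prove the theorems of \cite{HLS} without it. We begin
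with the setting.

\subsection{Random environment}
Sinai's walk \cite{Sinai} has a continuum counterpart, Brox diffusion
\cite{Brox}, whose drift is formally a spatial white noise $W'$. The latter is
the diffusive limit of walks whose independent site biases have size $N^{-1/2}$
\cite{Seig}. Here the biases are first averaged over $\e N$ sites. They then
have size $N^{-1}$, and their profile is a continuous mollification $W'_\e$ of
$W'$.

\subsection{Hydrodynamics with zero range interactions}
Suppose that a site holding $n$ particles releases one at rate $g(n)$.
Landim, Pacheco, Sethuraman and Xue \cite{LPSX} proved that, for a bias profile
$\alpha$, the bulk density solves
\begin{equation}\label{pde}
\partial_t\rho=\tfrac12\partial_{xx}\Phi(\rho)-2\partial_x\big(\alpha\Phi(\rho)\big),
\qquad \rho(0,\cdot)=\rho_0,
\end{equation}
where $\Phi(\rho)$ is the mean of $g$ at density $\rho$. When $\alpha=W'_\e$,
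the solutions $\rho^\e$ converge as $\e\downarrow0$ to the para-controlled
solution $\rho^0$ corresponding to $\alpha=W'$ \cite{FHSX}, \cite{FX}. These
results are needed even to state the tagged particle theorems. As in
\cite{HLS}, we take them as given, and we use only their statements.

\subsection{Discussion of results for a tagged particle}
Theorem \ref{thm1} says that the rescaled tagged particle converges to the
solution of
\begin{equation}\label{sde}
dx_t=2\chi(t,x_t)\alpha(x_t)\,dt+\sqrt{\chi(t,x_t)}\,dB_t,
\qquad \chi=\Phi(\rho)/\rho .
\end{equation}
Corollary \ref{cor} gives the quenched and annealed versions for
$\alpha=W'_\e$, and Theorem \ref{thm2} gives the limit $\e\downarrow0$. These
are Theorem 3.1, Corollary 3.3 and Theorem 3.4 of \cite{HLS}, under weaker
hypotheses. We do not assume that $g$ is increasing, nor that the initial law
lies stochastically between two invariant measures. In the first step $\rho_0$
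need only be integrable. In the second step the convergence holds almost
surely, and not only in probability. No lemma of \cite{HLS}, \cite{JLS} or
\cite{JLS1} is used.

\subsection{Proof ideas}
The tagged particle jumps at rate $h(n)=g(n)/n$ when its site holds $n$
particles. We must replace $h(n)$ by $\Phi(\rho)/\rho$. There are two
ingredients.

The first is algebraic. Let $\tau$ solve
\[
g(n)\tau(n-1)-\Phi(\rho)\tau(n)=n-\rho .
\]
Out of $\tau$ we build a test function for the exchange of an untagged
particle between the tagged site and the next $\ell$ sites. The resulting
current equals $h(n)-\Phi(\rho)/\rho$, up to an error governed by the
difference between $\rho$ and the density on those $\ell$ sites (Lemma
\ref{identity}). Here $\rho$ is a free parameter, which we set equal to the
hydrodynamic density. With $\ell=\lfloor\theta N\rfloor$, the hydrodynamic limit
makes the error small.

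The second is that currents over distance $\ell$ have time-integrated mean
$O(\sqrt{\ell/N})$ (Lemma \ref{current}). This follows by differentiating the
entropy relative to a homogeneous measure. No intermediate scale appears, and
no truncation of local particle numbers is made.

Several of these ideas have antecedents. The entropy production bound is that
of Guo, Papanicolaou and Varadhan \cite{GPV}; see also \cite[Chapter 5]{KL}.
That in one dimension it suffices for a replacement at a single site is the
insight of \cite{JLS}. The equation for $\tau$ is a Stein--Chen equation for a
birth and death chain \cite{Chen}, \cite{BX}, and $\tau$ is a variant of the
$w$-function of \cite{CP}. Replacement by integration by parts along a flow
appears in \cite{JM}. The new point, as far as we know, is the identity of
Lemma \ref{identity}.

For the limit $\e\downarrow0$ we use a change of variable in the manner of
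Zvonkin \cite{Zv}. Unlike the scale function, it has a periodic derivative, so
the transformed equations have bounded, uniformly elliptic coefficients.

\medskip
\noindent{\bf Plan of the article.}
Section \ref{model} contains the model and the facts on the bulk density, and
Section \ref{results} the statements. Section \ref{step1} derives Theorem
\ref{thm1} from a replacement lemma. Section \ref{step2} proves Theorem
\ref{thm2}. The replacement lemma is proved in Section \ref{completion}.

\section{Model description}\label{model}

Let $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\Sigma_N=\N_0^{\T_N}$. Functions on $\T$ are
identified with periodic functions on $\R$. Fix $\alpha\in C(\T)$ and numbers
$\alpha^N_y$ with
\[
\max_{y\in\T_N}|\alpha^N_y-\alpha(y/N)|\to0 .
\]
Put $p^\pm_y=\frac12\pm\alpha^N_y/N$, and take $N$ large enough that these are
positive.

A state is a point of $\Omega_N=\{(x,\eta)\in\T_N\times\Sigma_N:\eta(x)\ge1\}$,
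where $x$ is the position of the tagged particle. Let $\delta_y$ be the
configuration with a single particle at $y$. Write
$\eta^{y,z}=\eta-\delta_y+\delta_z$ and $|\eta|=\sum_y\eta(y)$. With
$h(n)=g(n)/n$, untagged particles leave $y$ at total rate
\[
c_y(x,\eta)=g(\eta(y))\quad(y\ne x),\qquad
c_x(x,\eta)=(\eta(x)-1)\,h(\eta(x)).
\]
The process $(X^N_t,\eta_t)$, $0\le t\le T$, is generated by $N^2\LL_N$, where
\begin{align*}
\LL_Nf(x,\eta)={}&\sum_\pm\sum_{y\in\T_N}c_y(x,\eta)\,p^\pm_y
 \big[f(x,\eta^{y,y\pm1})-f(x,\eta)\big]\\
&+\sum_\pm h(\eta(x))\,p^\pm_x\big[f(x\pm1,\eta^{x,x\pm1})-f(x,\eta)\big].
\end{align*}
Here and below, a term with zero rate is read as zero. We set
$x^N_t=X^N_t/N\in\T$.

\subsection{Assumptions on $g$}
We assume throughout that $g(0)=0$, that $g(k)>0$ for $k\ge1$, and that
\begin{itemize}
\item[(LG)] $|g(k+1)-g(k)|\le g^*$ for all $k\ge0$;
\item[(M)] for some $k_0\ge1$ and $a_0>0$, $g(k+k_0)-g(k)\ge a_0$ for all
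$k\ge0$.
\end{itemize}
Consequently $g_*\le h\le g^*$ for some $g_*>0$.

\subsection{Quenched random environment formulation}\label{env}
Take i.i.d.\ centered variables with finite positive variance. Let $W^N$ be
the polygonal interpolation on $[0,1]$ of their first $N$ partial sums,
normalized as in Donsker's theorem. We realize the $W^N$ on one probability
space so that they converge uniformly, almost surely, to a standard Brownian
motion $W$. Extend $W$ to $\R$ by $W(x+1)=W(x)+W(1)$, and extend $W^N$ in the
same way.

Fix $\psi\in C^1([-1,1])$ with integral $1$. For $\e>0$ define
\begin{gather}
W_\e(x)=\int_{-1}^1W(x+\e u)\psi(u)\,du,\nonumber\\
\alpha^N_y=\frac1\e\sum_{|j-y|\le N\e}\psi\Big(\frac{j-y}{N\e}\Big)
\Big[W^N\Big(\frac jN\Big)-W^N\Big(\frac{j-1}N\Big)\Big].\label{alphaN}
\end{gather}
The derivative $W'_\e$ is continuous and periodic. Summation by parts shows
that $\max_y|\alpha^N_y-W'_\e(y/N)|\to0$ almost surely. We also write $W_0=W$.

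\subsection{Invariant and initial measures}
For $\phi\ge0$ let
\[
P_\phi(n)=\frac{1}{\ZZ(\phi)}\,\frac{\phi^n}{g(1)\cdots g(n)},\qquad n\ge0,
\]
where $\ZZ(\phi)\ge1$ normalizes. Then
\begin{equation}\label{db}
g(n+1)P_\phi(n+1)=\phi P_\phi(n),
\end{equation}
so $g$ has mean $\phi$ under $P_\phi$. The mean of $P_\phi$ is a smooth
increasing bijection of $[0,\infty)$, and $\Phi$ denotes its inverse. The
function
\[
H(\rho)=\Phi(\rho)/\rho,\qquad H(0)=g(1),
\]
is continuous and takes values in $[g_*,g^*]$.

The process $\eta_t$ has an invariant measure $\RR_N=\prod_yP_{\phi_{y,N}}$
with positive fugacities, unique once we require $\max_y\phi_{y,N}=1$
\cite[Lemma 2.1]{LPSX}. Let $\RR=\prod_yP_1$ be the homogeneous product
measure. All we need about $\RR_N$ is the immediate bound
\begin{equation}\label{RN}
\RR_N(\eta)\le\ZZ(1)^N\,\RR(\eta).
\end{equation}

Let $\mu^N$ be the initial law on $\Omega_N$, and $\mu^N_L$ its marginal on
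$\Sigma_N$. We write $\PB_N$ and $\E_N$ for the law of the process and its
expectation, and $\pi^N_t=N^{-1}\sum_y\eta_t(y)\delta_{y/N}$ for the empirical
measure.

\begin{Cond}\label{cond}
\begin{itemize}
\item[(a)] $\pi^N_0$ converges weakly, in probability, to $\rho_0(u)du$ for
some $\rho_0\in L^1(\T)$.
\item[(b)] The relative entropy satisfies $\HH(\mu^N_L|\RR_N)\le C_0N$.
\item[(c)] $x^N_0$ converges in law to a random variable $Z_X$.
\end{itemize}
\end{Cond}

These are the first three of the five requirements in
\cite[Condition 2.3]{HLS}.

\subsection{Hydrodynamics of the bulk density}
A nonnegative weak solution of \eqref{pde} is called \emph{good} if it
conserves mass, is weakly continuous in time, and has a weak derivative
$\partial_x\Phi(\rho)\in L^1([0,T]\times\T)$.

\begin{theorem}[\cite{LPSX}, Theorem 3.3]\label{hdl}
Equation \eqref{pde} has a unique good weak solution $\rho$. Under Condition
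\ref{cond} (a) and (b), $\pi^N_t$ converges weakly, in probability, to
$\rho(t,u)du$ for each $t\in[0,T]$.
\end{theorem}

By Fubini's theorem, $\Phi(\rho(t,\cdot))\in W^{1,1}(\T)$ for almost every $t$.
We may therefore fix a Borel version of $\rho$ such that
\begin{equation}\label{cont}
\rho(t,\cdot)\ \text{is continuous for almost every } t.
\end{equation}
No other regularity is used in the first step. We put
$\chi(t,x)=H(\rho(t,x))$.

\subsection{Singular hydrodynamic limit as $\e\downarrow0$}
This subsection is needed only for Theorem \ref{thm2}. Under (LG) and (M),
$\Phi'$ lies between two positive constants, by \cite[(5.2)]{LSV}. Extend
$\Phi/2$ to a function $\varphi\in C^4(\R)$ with the same property. With
$\zeta=-4\alpha$, equation \eqref{pde} reads
\begin{equation}\label{spde}
\partial_tv=\Delta\varphi(v)+\nabla(\varphi(v)\zeta).
\end{equation}

Let $\gamma\in(13/9,3/2)$. Write $C^a$ for the H\"older--Besov spaces on $\T$
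and $\Pi$ for the resonant product. The enhancement of a smooth $\zeta$ is
\[
\hat\zeta=(\zeta,\Pi(\nabla Y,\zeta))\in C^{\gamma-2}\times C^{2\gamma-3},
\qquad Y=(-\Delta)^{-1}\Big(\zeta-\int_\T\zeta\Big).
\]
That of white noise is defined as the limit under mollification
\cite[Section 5]{FHSX}. We use the following facts from
\cite[Theorems 1.1 and 1.3, Remark 1.2, Section 2.1]{FX}. Given an enhanced
noise $\hat\zeta$ and $v_0\in C^{\gamma-1}$, equation \eqref{spde} has a global
para-controlled solution. For fixed total mass, $v(t)\in C^{\gamma-1}$ is
jointly continuous in $(t,\hat\zeta,v_0)$. For smooth data, $v$ is the
classical solution.

Let $\rho^0$ be this solution for $\zeta=-4W'$ and $v_0=\rho_0$. For $\e>0$ let
$\rho^\e$ be the good weak solution of \eqref{pde} with $\alpha=W'_\e$.

\begin{proposition}\label{singular}
Let $\rho_0\in C^\beta(\T)$ be nonnegative, with $\beta>4/9$. For almost every
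$W$, the functions $\rho^\e$ are continuous on $[0,T]\times\T$ and converge
uniformly to $\rho^0$ as $\e\downarrow0$.
\end{proposition}

\begin{proof}
Choose $\gamma<1+\beta$. By the Leibniz rule,
\[
\Pi(\nabla Y,\zeta)=\Big(\int_\T\zeta\Big)\Pi(\nabla Y,1)
-\tfrac12\nabla\Pi(\nabla Y,\nabla Y).
\]
This is the familiar canonical lift of a scalar rough path. Since
$\Pi:C^{\gamma-1}\times C^{\gamma-1}\to C^{2\gamma-2}$ is bounded, $\hat\zeta$
is a continuous function of $\zeta\in C^{\gamma-2}$, and hence so is the
solution. Almost every $W$ is H\"older of each order below $1/2$. By
interpolation the periodic function $W_\e-W$ then tends to $0$ in
$C^{\gamma-1}$, so $W'_\e\to W'$ in $C^{\gamma-2}$.

It remains to see that, for continuous $\zeta$, the para-controlled solution
$v$ is the good weak solution. Mollify $\zeta$ and $\rho_0$. The classical
solutions $v_n$ are nonnegative by the maximum principle, and converge
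uniformly to $v$. The identity
\[
\frac12\frac{d}{dt}\int_\T v_n^2+\int_\T\varphi'(v_n)|\nabla v_n|^2
=-\int_\T\zeta_n\varphi(v_n)\nabla v_n
\]
bounds $\nabla v_n$ in $L^2([0,T]\times\T)$. Thus $v$ is a good weak solution,
and the uniqueness in Theorem \ref{hdl} applies.
\end{proof}

\section{Results}\label{results}

A diffusion $x_t$ on $\T$ is understood as the projection of a diffusion
$\hat x_t$ on $\R$ with periodic coefficients. We use the following classical
one dimensional fact \cite[Exercise 7.3.3 and Section 6.4]{SV}.
\begin{itemize}
\item[(U)] If $a,b:[0,T]\times\R\to\R$ are bounded and Borel, and $\inf a>0$,
then $dy_t=b(t,y_t)dt+\sqrt{a(t,y_t)}\,dB_t$ has a weak solution, unique in law,
for each initial distribution.
\end{itemize}

\begin{theorem}\label{thm1}
Let $\alpha\in C(\T)$, and assume Condition \ref{cond}. Then $(x^N_t)_{t\le T}$
converges in distribution, in the uniform topology, to the unique weak solution
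of \eqref{sde} with $x_0\stackrel{d}{=}Z_X$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $\e>0$, let $\alpha^N$ be given by \eqref{alphaN}, and assume Condition
\ref{cond} for almost every environment. Then, for almost every environment,
$x^N$ converges in distribution to the solution $x^\e$ of \eqref{sde} with
$\alpha=W'_\e$ and $\rho=\rho^\e$. The annealed laws converge as well.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm1} in each environment, and then use bounded
convergence.
\end{proof}

We now describe the singular limit. Put $\chi_\e=H(\rho^\e)$ for $\e\ge0$, and
let $s_0(x)=\int_0^xe^{-4W(u)}du$. Given $W$, a continuous real process
$\hat x^0$ is a \emph{singular diffusion} if $s_0(\hat x^0_t)-s_0(\hat x^0_0)$
is a local martingale with quadratic variation
\begin{equation}\label{qv}
A_t=\int_0^te^{-8W(\hat x^0_r)}\chi_0(r,\hat x^0_r)\,dr .
\end{equation}
By the Dambis--Dubins--Schwarz theorem, this is the It\^o--McKean
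representation
\begin{equation}\label{IM}
\hat x^0_t=b\big(T_0^{-1}(t)\big),\qquad
T_0(u)=\int_0^u\frac{e^{8W(b(v))}}{\chi_0(T_0(v),b(v))}\,dv,\quad u\le A_T.
\end{equation}
Here $b(v)=s_0^{-1}(s_0(\hat x^0_0)+B^0_v)$, the process $B^0$ is a Brownian
motion, and the $T_0^{-1}(t)=A_t$ are stopping times for its filtration,
possibly enlarged.

\begin{remark}
In the formulas for the clocks in \cite{HLS}, the time argument of $\chi$ is
printed as the Brownian time. Inverting the quadratic variation, which is how
the clocks are derived there, gives the physical time $T_0(v)$, as in
\eqref{IM}. We read the definition in this way.
\end{remark}

\begin{theorem}\label{thm2}
Let $\rho_0\in C^\beta(\T)$ with $\beta>4/9$, and let
$x^\e_0\stackrel{d}{=}Z_X$. For almost every $W$, there is a singular diffusion
$\hat x^0$ started from $Z_X\in(0,1]$, and its law is unique. As
$\e\downarrow0$, $x^\e$ converges in distribution in $C([0,T],\T)$ to the
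projection $x^0$ of $\hat x^0$. The annealed laws converge as well.
\end{theorem}

\section{Proof of Theorem \ref{thm1}: Diffusion limit in an $\alpha(\cdot)$
environment}\label{step1}

\subsection{Martingale representation and tightness}
Abbreviate $h_r=h(\eta_r(X^N_r))$. The lift of $x^N$ to $\R$ satisfies
\[
\hat x^N_t=\hat x^N_0+2\int_0^t\alpha^N_{X^N_r}h_r\,dr+M^N_t,
\qquad \langle M^N\rangle_t=\int_0^th_r\,dr,
\]
where $M^N$ is a martingale. Both integrands are uniformly bounded, so $x^N$ is
tight by Aldous's criterion. Its jumps have size $1/N$. Hence limit points are
continuous, and convergence to them holds in the uniform topology.

For $G\in C^\infty(\T)$ let $\AA G=\frac12G''+2\alpha G'$. Taylor's formula
gives, uniformly on $\Omega_N$,
\[
N^2\LL_N\,G(x/N)=h(\eta(x))\,\AA G(x/N)+o(1).
\]
Therefore
\begin{equation}\label{mart}
G(x^N_t)-\int_0^th_r\,\AA G(x^N_r)\,dr
\end{equation}
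is a martingale up to a uniformly vanishing error.

\subsection{Homogenization of rates}

\begin{lemma}[Replacement lemma]\label{repl}
Let $0\le s\le t\le T$, and let $D$ be a bounded function on $\T$. Let
$\Theta_N\in[0,1]$ be determined by the process up to time $s$. Then
\[
\lim_{N\to\infty}\E_N\Big[\Theta_N\int_s^tD(x^N_r)
\big\{h_r-\chi(r,x^N_r)\big\}\,dr\Big]=0 .
\]
\end{lemma}

The proof is in Section \ref{completion}.

\subsection{Identification of limit points}
Let $x$ be a limit point of $x^N$. Let $\Theta(x)\in[0,1]$ be a continuous
function of finitely many values of the path at times not exceeding $s$. By
\eqref{mart} and Lemma \ref{repl} with $D=\AA G$, the functional
\[
\Theta(x)\Big\{G(x_t)-G(x_s)-\int_s^t\chi(r,x_r)\,\AA G(x_r)\,dr\Big\},
\]
evaluated at $x^N$, has expectation tending to $0$. This functional is bounded.
By \eqref{cont} and dominated convergence, it is continuous at every continuous
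path. Its expectation under the limit law is therefore $0$. So $x$ solves the
martingale problem for $\chi\AA$ on $\T$, and $x_0\stackrel{d}{=}Z_X$.

Every smooth function on $\R$ agrees locally with a periodic one. By stopping,
the lift of $x$ solves the same martingale problem on $\R$, and is thus a weak
solution of \eqref{sde}. Since $g_*\le\chi\le g^*$, fact (U) identifies its law.
\qed

\section{Proof of Theorem \ref{thm2}: Singular diffusion limit as
$\e\downarrow0$}\label{step2}

Fix $W$ for which Proposition \ref{singular} holds.

\smallskip
{\it Step 1.} For $\e\ge0$ define $\kappa_\e$ by $\kappa_\e(0)=0$ and
\[
\kappa'_\e(x)=\int_{x-1}^xe^{4(W_\e(u)-W_\e(x))}\,du .
\]
Since $W_\e(x+1)=W_\e(x)+W(1)$, the function $\kappa'_\e$ is periodic. It is
also positive and continuous, and $\kappa'_\e\to\kappa'_0$ uniformly. Hence
each $\kappa_\e$ is a $C^1$ diffeomorphism of $\R$, and $\kappa_\e$ and
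$\kappa_\e^{-1}$ converge locally uniformly to $\kappa_0$ and $\kappa_0^{-1}$.

For $\e>0$, differentiation gives
\[
\tfrac12\kappa''_\e+2W'_\e\kappa'_\e=c,\qquad c=\tfrac12\big(1-e^{-4W(1)}\big).
\]
By It\^o's formula, $y=\kappa_\e(\hat x^\e)$ solves
\begin{equation}\label{yeq}
dy_t=c\,\chi_\e(t,\kappa_\e^{-1}(y_t))\,dt
+\kappa'_\e(\kappa_\e^{-1}(y_t))\sqrt{\chi_\e(t,\kappa_\e^{-1}(y_t))}\,dB_t,
\end{equation}
with $y_0\stackrel{d}{=}\kappa_\e(Z_X)$. This equation makes sense for $\e=0$
too. By (U) it then has a unique weak solution $y^0$.

\smallskip
{\it Step 2.} The coefficients of \eqref{yeq} are continuous and uniformly
bounded for small $\e$, so the processes $\kappa_\e(\hat x^\e)$ are tight. By
Proposition \ref{singular}, the coefficients converge locally uniformly to
those with $\e=0$. Every limit point thus solves the martingale problem of
$y^0$. It follows that $\kappa_\e(\hat x^\e)$ converges in law to $y^0$, and so
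$\hat x^\e$ converges in law to $\kappa_0^{-1}(y^0)$.

\smallskip
{\it Step 3.} We check that $\hat x$ is a singular diffusion exactly when
$y=\kappa_0(\hat x)$ solves \eqref{yeq} with $\e=0$. Let
\[
q=s_0\circ\kappa_0^{-1},\qquad
I(x)=\int_{x-1}^xe^{4W(u)}du=\kappa_0'(x)e^{4W(x)} .
\]
Then $q'\circ\kappa_0=1/I$ and $I'=2ce^{4W}$. So $q$ is a $C^2$ diffeomorphism
of $\R$ onto the interval $s_0(\R)$, and
\[
\tfrac12(\kappa_0')^2\,(q''\circ\kappa_0)+c\,(q'\circ\kappa_0)=0,\qquad
\kappa_0'\,(q'\circ\kappa_0)=e^{-4W}.
\]
If $y$ solves \eqref{yeq}, It\^o's formula shows that $s_0(\hat x)=q(y)$ is a
local martingale with quadratic variation \eqref{qv}. It\^o's formula for
$q^{-1}$ gives the converse. This proves existence and uniqueness of
$\hat x^0$, and identifies it with the limit in Step 2.

Projection onto $\T$ gives the quenched statement. Bounded convergence gives
the annealed one.
\qed

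\begin{remark}
Only the H\"older regularity of $W$ and the periodicity of its increments were
used. The proof thus applies equally to the bridge $W(x)-xW(1)$.
\end{remark}

\section{Completion of the proof of Lemma \ref{repl}}\label{completion}

Below, $C_M$ denotes a constant depending only on $g$ and $M$.

\subsection{A one site equation}

\begin{lemma}\label{stein}
Let $0\le\rho\le M$ and $\phi=\Phi(\rho)$. There is a function
$\tau:\N_0\to[1/g^*,C_M]$ such that $H(\rho)\tau(0)=1$ and
\begin{equation}\label{steineq}
g(n)\tau(n-1)-\phi\tau(n)=n-\rho,\qquad n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho=0$, take $\tau(n)=1/h(n+1)$. Otherwise write $P=P_\phi$ and set
\[
\tau(n)=\frac1{\phi P(n)}\sum_{k>n}(k-\rho)P(k).
\]
Since $P$ has mean $\rho$, we have $\phi\tau(0)=\rho$. For $n\ge1$,
\eqref{steineq} follows from \eqref{db}.

By (LG), $g^*k-g(k)$ is nondecreasing in $k$, so it has nonnegative covariance
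with $\one\{k>n\}$ under $P$. Together with \eqref{db}, this gives
\[
g^*\sum_{k>n}(k-\rho)P(k)\ge\sum_{k>n}(g(k)-\phi)P(k)=\phi P(n),
\]
which is the lower bound. For the upper bound, use $k-\rho\le g(k)/g_*$,
\eqref{db}, and $g(n+j)\ge g_*j$:
\[
\tau(n)\le\frac1{g_*}\sum_{i\ge0}\frac{P(n+i)}{P(n)}
\le\frac1{g_*}\sum_{i\ge0}\frac{(\phi/g_*)^i}{i!}
\le\frac{e^{g^*M/g_*}}{g_*}.\qedhere
\]
\end{proof}

\subsection{The jump rate as a sum of currents}
For $1\le\ell<N$ let $\Lambda_x=\{x+1,\dots,x+\ell\}$ and
$\eta^\ell(x)=\ell^{-1}\sum_{z\in\Lambda_x}\eta(z)$.

\begin{lemma}\label{identity}
Fix $x\in\T_N$ and $0\le\rho\le M$. There are functions $F_z$, $z\in\Lambda_x$,
defined on $\{\xi:\xi(x)\ge1\}$, with $\sum_z|F_z|\le C_M$, such that
\[
U(\eta)=\sum_{z\in\Lambda_x}\Big\{c_x(x,\eta)F_z(\eta-\delta_x)
-c_z(x,\eta)F_z(\eta-\delta_z)\Big\}
\]
satisfies, whenever $\eta(x)\ge1$,
\[
\big|h(\eta(x))-H(\rho)-U(\eta)\big|
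\le C_M\Big(|\eta^\ell(x)-\rho|+\frac{\eta^\ell(x)}{\ell}\Big).
\]
\end{lemma}

\begin{proof}
Write $H=H(\rho)$ and $\phi=H\rho$, and take $\tau$ from Lemma \ref{stein}.
Define
\[
w(n)=\frac{1-H\tau(n)}{n},\qquad
S(\xi)=\sum_{z\in\Lambda_x}\tau(\xi(z)),\qquad
F_z(\xi)=w(\xi(x))\,\frac{\tau(\xi(z))}{S(\xi)} .
\]
Then $\sum_zF_z(\xi)=w(\xi(x))$ and $\sum_z|F_z(\xi)|=|w(\xi(x))|\le C_M$.

Let $n=\eta(x)$. The first terms of $U$ add up to
$(n-1)h(n)w(n-1)=h(n)(1-H\tau(n-1))$. This is also correct for $n=1$, because
$H\tau(0)=1$. By \eqref{steineq}, the sum equals
\begin{equation}\label{first}
h(n)-\frac Hn\big(\phi\tau(n)+n-\rho\big)=h(n)-H+\phi\,w(n).
\end{equation}

The subtracted terms add up to
\[
w(n)\sum_{z\in\Lambda_x}\frac{g(\eta(z))\,\tau(\eta(z)-1)}{S(\eta-\delta_z)} .
\]
We have $S\ge\ell/g^*$ and $|S(\eta-\delta_z)-S(\eta)|\le C_M$. Changing each
denominator to $S(\eta)$ therefore costs at most $C_M\eta^\ell(x)/\ell$. After
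this change, \eqref{steineq} turns the expression into
\begin{equation}\label{second}
\phi\,w(n)+w(n)\,\frac{\ell}{S(\eta)}\,\big(\eta^\ell(x)-\rho\big).
\end{equation}
Subtract \eqref{second} from \eqref{first}, and use $\ell/S\le g^*$.
\end{proof}

\subsection{Entropy bound on the currents}
Let $K=1+\int_\T\rho_0$ and $\KK_N=\{|\eta_0|\le KN\}$. By Condition \ref{cond}
(a), $\PB_N(\KK_N)\to1$. With $s$ and $\Theta_N$ as in Lemma \ref{repl}, put
\[
m_r(x,\eta)=\E_N\big[\Theta_N\one_{\KK_N}\one\{(X^N_r,\eta_r)=(x,\eta)\}\big],
\qquad s\le r\le T .
\]
By the Markov property, $m_r$ solves the forward equation. It has mass at most
$1$ and is supported on the finite set where $|\eta|\le KN$.

We sort the transitions by freezing all particles but one. A \emph{cycle} is a
map $\Gamma:\T_N\to\Omega_N$, with rates $\lambda_\Gamma$, of one of two kinds:
\begin{align*}
\Gamma(y)&=(x,\xi+\delta_y),&\lambda_\Gamma(y)&=c_y(x,\xi+\delta_y),
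&&\text{for }(x,\xi)\in\Omega_N;\\
\Gamma(y)&=(y,\xi+\delta_y),&\lambda_\Gamma(y)&=h(\xi(y)+1),
&&\text{for }\xi\in\Sigma_N .
\end{align*}
Each transition of the process is a step $\Gamma(y)\to\Gamma(y\pm1)$ of exactly
one cycle, and has rate $N^2\lambda_\Gamma(y)p^\pm_y$. Define
\[
J^\Gamma_r(y)=m_r(\Gamma(y))\,\lambda_\Gamma(y),\qquad
O_\ell(r)=\sum_\Gamma\ \max_{|y-z|\le\ell}\big|J^\Gamma_r(y)-J^\Gamma_r(z)\big|,
\]
where $|y-z|$ is the distance in $\T_N$.

\begin{lemma}\label{current}
There is a constant $C$, independent of $N$, $\ell$ and $\Theta_N$, such that
\[
\int_s^TO_\ell(r)\,dr\le C\sqrt{\ell/N}.
\]
\end{lemma}

\begin{proof}
Let $a=a^\Gamma_r=\sqrt{J^\Gamma_r}$ and $\nabla a(y)=a(y+1)-a(y)$, and let
$\|\cdot\|$ be the norm of $\ell^2(\T_N)$. The total jump rate of a state,
before the factor $N^2$, is $\sum_yg(\eta(y))$. Hence
\begin{equation}\label{mass}
\sum_\Gamma\|a^\Gamma_r\|^2\le g^*KN .
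\end{equation}

{\it Step 1.} Let $\nu(x,\eta)=\eta(x)\RR(\eta)$, a measure whose total mass
$|\nu|$ is $O(N)$. By \eqref{db},
$g(\xi(y)+1)\RR(\xi+\delta_y)=\RR(\xi)$. It follows that
$\nu(\Gamma(y))\lambda_\Gamma(y)$ does not depend on $y$. Indeed, it equals
$\xi(x)\RR(\xi)$ for the first kind of cycle, including at $y=x$, and
$\RR(\xi)$ for the second. Thus, along each cycle, $m_r/\nu$ is a constant
multiple of $J^\Gamma_r$.

Let $\EE(m)=\sum m\log(m/\nu)$. The process is irreducible for each particle
number. So for $r>s$, the measure $m_r$ is either positive or identically zero
on the states with a given particle number, and we discard the latter. Let
$\bar\alpha=\sup_{N,y}|\alpha^N_y|$. Using $\log u\le2(\sqrt u-1)$, we get
\begin{align*}
\frac d{dr}\EE(m_r)
&=N^2\sum_\Gamma\sum_{y,\pm}p^\pm_y\,J^\Gamma_r(y)
 \log\frac{J^\Gamma_r(y\pm1)}{J^\Gamma_r(y)}\\
&\le2N^2\sum_\Gamma\sum_{y,\pm}p^\pm_y\,a(y)\big(a(y\pm1)-a(y)\big)\\
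&\le\sum_\Gamma\Big(-N^2\|\nabla a\|^2+4\bar\alpha N\|a\|\,\|\nabla a\|\Big).
\end{align*}
Young's inequality and \eqref{mass} yield
\begin{equation}\label{prod}
\frac d{dr}\EE(m_r)+\frac{N^2}2\sum_\Gamma\|\nabla a^\Gamma_r\|^2
\le8\bar\alpha^2g^*KN .
\end{equation}

{\it Step 2.} For $0\le u\le u'$ we have $-1\le u\log u\le u'\log u'+1$. Hence
\begin{equation}\label{mono}
-|\nu|\le\EE(m)\le\EE(m')+|\nu|\qquad\text{whenever } m\le m' .
\end{equation}
Also $\mu^N(x,\eta)\le\mu^N_L(\eta)$ and $\nu(x,\eta)\ge\RR(\eta)$ on
$\Omega_N$. By \eqref{RN} and Condition \ref{cond} (b),
\[
\EE(\mu^N)\le\HH(\mu^N_L|\RR)\le\big(C_0+\log\ZZ(1)\big)N .
\]
Let $m'_r$, $r\ge0$, be defined like $m_r$ but with $\Theta_N=1$. Since
$m'_0\le\mu^N$, we have $\EE(m'_0)\le CN$. Then \eqref{prod}, applied to $m'$,
gives $\EE(m'_s)\le CN$. Since $m_s\le m'_s$, also $\EE(m_s)\le CN$. Integrating
\eqref{prod} and using the lower bound in \eqref{mono}, we obtain
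\begin{equation}\label{dirichlet}
N\int_s^T\sum_\Gamma\|\nabla a^\Gamma_r\|^2\,dr\le C .
\end{equation}

{\it Step 3.} Let $|y-z|\le\ell$. By Schwarz's inequality,
\[
|a(y)-a(z)|\le\sqrt\ell\,\|\nabla a\|,\qquad
\max a\le N^{-1/2}\|a\|+\sqrt N\,\|\nabla a\| .
\]
Therefore
\[
|a(y)^2-a(z)^2|
\le2\sqrt{\frac\ell N}\Big(\|a\|\,\|\nabla a\|+N\|\nabla a\|^2\Big)
\le\sqrt{\frac\ell N}\Big(\frac{\|a\|^2}N+3N\|\nabla a\|^2\Big).
\]
Sum over cycles, integrate in time, and apply \eqref{mass} and
\eqref{dirichlet}.
\end{proof}

\subsection{Proof of Lemma \ref{repl}}
We may assume $|D|\le1$. Let $I_M$ be the set of times $r\in[s,t]$ at which
$\rho(r,\cdot)$ is continuous and bounded by $M$. By \eqref{cont}, the measure
of $[s,t]\setminus I_M$ tends to $0$ as $M\uparrow\infty$. The integrand in the
lemma is bounded and $\PB_N(\KK_N)\to1$. So it suffices to show, for fixed $M$,
that $\int_{I_M}|V_N(r)|\,dr\to0$, where
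\[
V_N(r)=\sum_{(x,\eta)\in\Omega_N}m_r(x,\eta)\,D(x/N)
\big\{h(\eta(x))-\chi(r,x/N)\big\}.
\]

Fix $\theta\in(0,1/2)$ and let $\ell=\lfloor\theta N\rfloor$. For $r\in I_M$ and
each $x$, apply Lemma \ref{identity} with $\rho=\rho(r,x/N)$. Call the resulting
functions $U^x$ and $F^x_z$. Write $J^{x,\xi}_r$ for $J^\Gamma_r$ when $\Gamma$
is the cycle of the first kind indexed by $(x,\xi)$. The substitutions
$\xi=\eta-\delta_x$ and $\xi=\eta-\delta_z$ give
\begin{multline*}
\sum_{(x,\eta)}m_r(x,\eta)D(x/N)U^x(\eta)\\
=\sum_{(x,\xi)}D(x/N)\sum_{z\in\Lambda_x}F^x_z(\xi)
\big\{J^{x,\xi}_r(x)-J^{x,\xi}_r(z)\big\}.
\end{multline*}
This is at most $C_MO_\ell(r)$ in absolute value. Since
$\eta^\ell(x)\le KN/\ell$ on $\KK_N$, we conclude that
\begin{equation}\label{final}
|V_N(r)|\le C_M\Big\{O_\ell(r)
+\E_N\Big[\one_{\KK_N}\max_x\big|\eta^\ell_r(x)-\rho(r,x/N)\big|\Big]
+\frac{KN}{\ell^2}\Big\}.
\end{equation}

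Weak convergence to a measure without atoms is uniform over arcs. Thus Theorem
\ref{hdl} gives, for each $r\in I_M$,
\[
\max_x\Big|\eta^\ell_r(x)-\frac1\theta\int_{x/N}^{x/N+\theta}\rho(r,u)\,du\Big|
\to0\qquad\text{in probability}.
\]
The variable under the expectation in \eqref{final} is at most $KN/\ell+M$,
which stays bounded as $N\to\infty$. Let $\omega_r\le M$ be the modulus of
continuity of $\rho(r,\cdot)$. Lemma \ref{current} and bounded convergence now
give
\[
\limsup_{N\to\infty}\int_{I_M}|V_N(r)|\,dr
\le C_M\Big\{C\sqrt\theta+\int_{I_M}\omega_r(\theta)\,dr\Big\}.
\]
The right-hand side vanishes as $\theta\downarrow0$.
\qed

\end{document}
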